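\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\ve{\varepsilon}
\def\Bes{\dot B^{-\sigma}_{\gamma,\infty}}
\allowdisplaybreaks

\begin{document}
\title{Fractional Burgers equation\\ with large distributional initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t=\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)$ on $\RR^d$, $d\ge1$, with $\alpha\in(1,2]$ and $q=(\alpha-1)/\beta$. For $0<\beta<d$ we prove global existence, uniqueness and stability for data of any size in the critical Besov spaces $\Bes$ with $0<\sigma<\alpha/(1+q)$. This threshold is optimal for $d\ge2$. For $\beta<1$ the result includes the largest critical space $\dot B^{-\beta}_{\infty,\infty}$ and extends to supercritical spaces. We also determine, for every $\beta\ne d+1$, whether a mild solution with locally integrable flux is unique under the scale invariant bound $|u|\le Ct^{-\beta/\alpha}$. It is if $\beta<1$ or $\beta>d+1$. If $1\le\beta<d+1$, then even the zero datum has a continuum of such solutions.
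\end{abstract}

\section{Introduction}
Let $d\ge1$, $\alpha\in(1,2]$, $\beta>0$ and $q=(\alpha-1)/\beta$. This paper concerns the Cauchy problem for the fractional Burgers equation in $\RR^d$,
\begin{equation}\label{eq:problem}
\begin{cases}
u_t=\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q),&\qquad t>0,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $b\ne0$. Rotating the coordinates and multiplying $u$ by a constant, we reduce to $b=(1,0,\ldots,0)$. We abbreviate $L=\Delta^{\alpha/2}$, $P_t=e^{tL}$, $\partial_1=\partial_{x_1}$ and $f(u)=u|u|^q$. The datum $u_0$ may be any finite sum of derivatives of bounded functions, so that $P_tu_0$ is smooth and bounded for $t>0$.

We call $u$ a \emph{solution} if it is continuous on $(0,\infty)\times\RR^d$, is bounded on $[\tau,\infty)\times\RR^d$ for every $\tau>0$, has locally finite flux,
\begin{equation}\label{eq:flux}
\sup_{x\in\RR^d}\int_0^1\int_{B(x,1)}|u(t,y)|^{1+q}\,dy\,dt<\infty,
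\end{equation}
and satisfies the Duhamel formula
\begin{equation}\label{eq:duhamel}
u(t)=P_tu_0+\int_0^t\partial_1P_{t-s}f(u(s))\,ds,\qquad t>0.
\end{equation}
By \eqref{eq:flux}, the integral converges absolutely at every point. Solutions are classical for $t>0$. A bounded datum has a unique bounded solution, denoted by $S_tu_0$ (see Lemma \ref{lem:bounded}).

For $\sigma>0$ and $1\le\gamma\le\infty$ we use the semigroup description of Besov spaces (see \cite{MYZ}),
\[
\|u_0\|_{\Bes}=\sup_{t>0}t^{\sigma/\alpha}\|P_tu_0\|_\gamma,\qquad
\|u_0\|_{\mathcal C^{-\sigma}}=\sup_{0<t\le1}t^{\sigma/\alpha}\|P_tu_0\|_\infty .
\]
We let $X^\sigma$ be the class of solutions with $\sup_{0<t\le1}t^{\sigma/\alpha}\|u(t)\|_\infty<\infty$. The problem is invariant under $u\mapsto\lambda^\beta u(\lambda^\alpha t,\lambda x)$. The norm of $\Bes$ shares this invariance when $\sigma=\beta-d/\gamma$. These \emph{critical} spaces increase with $\gamma$, and the largest is $\dot B^{-\beta}_{\infty,\infty}$. The decisive exponent below will be
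\[
\sigma_*=\frac{\alpha}{1+q}.
\]
Note that $\beta<\sigma_*$ if and only if $\beta<1$.

For integrable data the problem has been studied in depth, see \cite{BFW,BKW,EIQ} and, for $\alpha=2$, \cite{EVZ}. Fixed point arguments give global and self-similar solutions when the datum is \emph{small} in a critical Besov space \cite{K,MYZ}. Large critical data have been treated when they are functions. For $\alpha<2$, $d\ge2$ and $\beta>1$, Jakubowski and Serafin \cite{JS} constructed a solution with $|u|\le Ct^{-\beta/\alpha}$ under a scale invariant condition on the integrals of $|u_0|$ along lines parallel to $b$. For $u_0=M|x|^{-\beta}$, $1<\beta<d$, they obtained a self-similar solution comparable to $(t^{1/\alpha}+|x|)^{-\beta}$. For $\alpha=2$ and $(d-2)/2<\beta<d$, Zheng, Pilarczyk, Karch and Cannone \cite{ZPKC} found a self-similar solution for each datum $\Omega(x/|x|)|x|^{-\beta}$ with bounded $\Omega$. These are existence theorems, and they leave uniqueness open. For $d=1$, $\alpha=2$ and locally integrable data, De Nitti, Ignat and Quir\'os \cite{DIQ} proved uniqueness under the bound that defines $X^\sigma$, $\sigma<\sigma_*$.

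Our first theorem removes the smallness assumption for distributions.

\begin{theorem}\label{thm:critical}
Let $0<\beta<d$ and $1+q\le\gamma\le\infty$, and assume that $\sigma=\beta-d/\gamma$ belongs to $(0,\sigma_*)$. For every $u_0\in\Bes$, problem \eqref{eq:problem} has exactly one solution such that
\begin{equation}\label{eq:kato}
\sup_{t>0}\Big(t^{\beta/\alpha}\|u(t)\|_\infty+t^{\sigma/\alpha}\|u(t)\|_\gamma\Big)<\infty .
\end{equation}
This supremum is bounded in terms of $d,\alpha,\beta,\gamma$ and the norm of $u_0$. If a bounded sequence in $\Bes$ converges to $u_0$ in distributions, then the corresponding solutions converge to $u$ locally uniformly in $(0,\infty)\times\RR^d$.
\end{theorem}

Admissible exponents $\gamma$ exist for every $\beta\in(0,d)$. The condition $\gamma\ge1+q$ excludes no data, since $\beta-d/(1+q)<\sigma_*$ and the spaces increase with $\gamma$. The endpoint $\gamma=\infty$ is admissible exactly when $\beta<1$. By scaling we get the following consequence.

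\begin{cor}\label{cor:sss}
In Theorem \ref{thm:critical}, let $u_0$ be homogeneous of degree $-\beta$. Then $u(t,x)=t^{-\beta/\alpha}U(t^{-1/\alpha}x)$, and $u$ is the only self-similar solution with this datum and a profile in $L^\gamma\cap L^\infty$. If $\tilde u_0\in\Bes$ and $\lambda^\beta\tilde u_0(\lambda\,\cdot)\to u_0$ in distributions as $\lambda\to\infty$, then $t^{\beta/\alpha}\tilde u(t,t^{1/\alpha}\cdot)\to U$ locally uniformly as $t\to\infty$.
\end{cor}

This covers all data $\Omega(x/|x|)|x|^{-\beta}$ with bounded $\Omega$ and $0<\beta<d$, and shows that the profiles of \cite{JS,ZPKC} are unique and stable.

For $\gamma=\infty$, the limit of well-posedness is not set by scaling.

\begin{theorem}\label{thm:holder}
Let $\beta>0$ and $0<\sigma<\sigma_*$. Every $u_0\in\mathcal C^{-\sigma}$ has exactly one solution in $X^\sigma$. It satisfies
\begin{equation}\label{eq:main}
\|u(t)\|_\infty^{1+q}\le\frac Ct\int_0^t\|P_su_0\|_\infty^{1+q}\,ds,\qquad t>0,
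\end{equation}
where $C$ depends only on $q$. For each $t>0$ the map $u_0\mapsto u(t)\in L^\infty$ is Lipschitz on bounded subsets of $\mathcal C^{-\sigma}$. The last assertion of Theorem \ref{thm:critical} holds with $\mathcal C^{-\sigma}$ in place of $\Bes$.
\end{theorem}

When $\beta<1$, this includes the supercritical spaces $\mathcal C^{-\sigma}$ with $\beta<\sigma<\sigma_*$. For $d\ge2$ the condition $\sigma<\sigma_*$ is optimal in both theorems: stability fails at $\sigma=\sigma_*$, and for $\sigma>\sigma_*$ the solution map is discontinuous even from the norm topology to distributions (Proposition \ref{prop:sharp}).

The proofs start from the primitive in the direction of $b$, a device used in \cite{EVZ,EIQ} that leads to a Hamilton--Jacobi equation. For $d\ge2$ our data need not have a bounded primitive, so we apply the device to $u-P_tu_0$. A Bernstein type argument, in the spirit of the gradient bounds of \cite{BL}, then gives \eqref{eq:main}. For finite $\gamma$ we combine it with Calder\'on's splitting of the datum \cite{C} (see \cite{A} for Besov spaces) and with the conservation law of \cite[Section 3.1]{JS}.

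It remains to ask whether the bound $|u|\le Ct^{-\beta/\alpha}$ of \cite{JS} singles out the solution when $\beta\ge1$. In the whole range $1<\beta<d$ it does not, in spite of the maximum principle and the $L^1$ contraction.

\begin{theorem}\label{thm:unique}
\begin{enumerate}
\item If $\beta<1$ or $\beta>d+1$, then each datum has at most one solution in $X^\beta$. For every $\beta$, the same is true in $X^\sigma$ with $0<\sigma<\beta$.
\item Let $1\le\beta<d+1$, $\phi\in C_c^\infty(\RR^d)$ and $\delta>0$. There is a solution with $u_0=0$ such that
\[
\int_0^1\int_{\RR^d}|u|^{1+q}\,dx\,dt<\infty,\qquad
\lim_{t\to0}t^{\beta/\alpha}\|u(t)\|_\infty=0,
\]
and $\|u(t)-S_t\partial_1\phi\|_\infty\le\delta$ for all $t\ge\delta$.
\item Let $1\le\beta<d+1$. If $u_0$ has a solution in $X^\beta$ that is bounded on $(0,1]\times B$ for some ball $B$, then it has a continuum of solutions in $X^\beta$.
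\end{enumerate}
\end{theorem}

Part 3 applies to all bounded data and to $u_0=M|x|^{-\beta}$, $1<\beta<d$. Earlier non-uniqueness results are due to Dix \cite{Dix}, for the classical Burgers equation in $H^s$ with $s<-1/2$, and to Ben-Artzi, Souplet and Weissler \cite{BSW}, for viscous Hamilton--Jacobi equations. They concern even nonlinearities and supercritical spaces. The idea of letting a solution arrive from infinitely fine scales comes from work on the Navier--Stokes equations \cite{CP,CDP,F}; see \cite{CL} for passive scalars. The mechanism here is that the primitive of $u$ gains mass when it consists of many small asymmetric bumps. This keeps the flux integrable, and part 1 shows that it has no counterpart for $\beta>d+1$.

\begin{rem}
We do not decide uniqueness in $X^\beta$ for $\beta=d+1$, and we do not treat large critical data for $\beta\ge d$. The class of data in \cite{JS} is not contained in the spaces of Theorem \ref{thm:critical}.
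\end{rem}

Section 2 collects linear estimates and facts about bounded solutions. Section 3 contains the proofs of Theorems \ref{thm:critical} and \ref{thm:holder} and of their optimality. Theorem \ref{thm:unique} is proved in Section 4.

\section{Preliminaries}
\subsection{Notation}
The symbol $\lesssim$ hides a constant that depends only on $d,\alpha,\beta$ and the exponents under consideration. A function of $(t,x)$ is \emph{regular} on a time interval if it is bounded in $C^{\alpha+\ve}(\RR^d)$ for some $\ve>0$ and has a bounded continuous time derivative. We write $u_0^n\rightharpoonup u_0$ if $P_tu_0^n\to P_tu_0$ pointwise for each $t>0$. For sequences bounded in some $\mathcal C^{-\sigma}=(B^\sigma_{1,1})^*$, this is the same as convergence in distributions. Note that $\Bes\subset\mathcal C^{-\sigma-d/\gamma}$.

\subsection{Linear estimates}
Let $p_t$ be the kernel of $P_t$, and let $\varrho_t(x)=t(t^{1/\alpha}+|x|)^{-d-\alpha}$. Then
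\begin{equation}\label{eq:kernel}
p_t+t^{1/\alpha}|\nabla p_t|\lesssim\varrho_t,\qquad \varrho_t*\varrho_s\lesssim\varrho_{t+s}.
\end{equation}
For $\alpha<2$ see \cite[Section 2.2]{JS}; the case $\alpha=2$ is elementary. We also use the standard bounds, for $1\le\gamma\le r\le\infty$,
\begin{equation}\label{eq:LpLq}
\|\nabla^kP_tg\|_r\lesssim t^{-\frac k\alpha-\frac d\alpha(\frac1\gamma-\frac1r)}\|g\|_\gamma,\qquad \|LP_tg\|_\gamma\lesssim t^{-1}\|g\|_\gamma .
\end{equation}

\begin{lemma}\label{lem:max}
Let $Q$ and $Z$ be regular on $[t_0,t_1]$, and let $T=t_1-t_0$ and $A\ge0$.
\begin{enumerate}
\item If $Q(t_0)\le0$ and $Q_t\le LQ+A|\partial_1Q|$ wherever $Q>0$, then $Q\le0$.
\item Let $Z_t=LZ+a\,\partial_1Z+R$, where $|a|\le AT^{1/\alpha-1}$ and $|R(t,x)|\le\bar R(t)$ with $\bar R$ continuous. Then
\begin{align}
\|Z(t_1)\|_\infty&\le\|Z(t_0)\|_\infty+\int_{t_0}^{t_1}\bar R(t)\,dt,\label{eq:max}\\
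\|\partial_1Z(t_1)\|_\infty&\le C_A\Big(T^{-1/\alpha}\|Z(t_0)\|_\infty+T^{1-1/\alpha}\sup\bar R\Big).\label{eq:smooth}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega(x)=(1+|x|^2)^{1/2}$. Since $\alpha>1$, the function $L\omega$ is bounded. Take $c>A+\|L\omega\|_\infty$. If $Q-\ve e^{ct}\omega$ were positive somewhere, it would have a positive maximum at a time $t>t_0$. At that point $Q_t\ge c\ve e^{ct}>LQ+A|\partial_1Q|$, a contradiction. Letting $\ve\to0$ proves part 1.

Applying part 1 to $\pm Z-\|Z(t_0)\|_\infty-\int_{t_0}^t\bar R$ gives \eqref{eq:max}. For \eqref{eq:smooth}, rescale the interval to $[0,1]$. Then
\[
\|\partial_1Z(t)\|_\infty\lesssim t^{-1/\alpha}\|Z(0)\|_\infty+\int_0^t(t-s)^{-1/\alpha}\big(A\|\partial_1Z(s)\|_\infty+\bar R(s)\big)ds,
\]
and the singular Gronwall inequality applies.
\end{proof}

The bound \eqref{eq:max} does not involve $A$. It therefore remains valid if regularity and the boundedness of $a$ hold only away from $t_0$, with $\limsup_{t\downarrow t_0}\|Z(t)\|_\infty$ in place of $\|Z(t_0)\|_\infty$.

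\begin{lemma}\label{lem:point}
There is $\eta>0$ with the following property. Let
\[
Z(t)=P_tZ_0+\int_0^tP_{t-s}(a\,\partial_1Z)(s)\,ds,\qquad 0<t\le\tau,
\]
where $Z_0$, $a$ and $\partial_1Z$ are bounded. If $|a(t,x)|\le A(t)$, $A$ is nonincreasing and $\int_0^\tau A(t)t^{-1/\alpha}dt\le\eta$, then
\[
|Z(t)|+t^{1/\alpha}|\partial_1Z(t)|\lesssim\varrho_t*|Z_0|,\qquad 0<t\le\tau .
\]
\end{lemma}
\begin{proof}
As $A$ is nonincreasing,
\[
\int_0^t(t-s)^{-1/\alpha}s^{-1/\alpha}A(s)\,ds\le2\int_0^{t/2}(t-s)^{-1/\alpha}s^{-1/\alpha}A(s)\,ds\le4\eta t^{-1/\alpha}.
\]
Hence, by \eqref{eq:kernel}, the operator $z\mapsto\int_0^t\partial_1P_{t-s}(az)\,ds$ multiplies the majorant $t^{-1/\alpha}\varrho_t*|Z_0|$ by at most $C\eta$. Choose $\eta$ with $C\eta\le1/2$. Since $a$ is bounded, $\partial_1Z$ is the sum of the Neumann series of this Volterra operator applied to $\partial_1P_tZ_0$. This bounds $\partial_1Z$. The bound for $Z$ then follows from the equation and \eqref{eq:kernel}.
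\end{proof}

\subsection{Basic properties of solutions}
The next lemma is well known (see e.g.\ \cite{BKW,DI}). We indicate the proof because $f$ is not smooth.

\begin{lemma}\label{lem:bounded}
Each $u_0\in L^\infty$ has a unique bounded solution $u(t)=S_tu_0$. Moreover:
\begin{enumerate}
\item $u$ is regular on $[\tau,\infty)$, with bounds depending only on $\tau>0$ and $\|u_0\|_\infty$. The function $W(t)=\int_0^tP_{t-s}f(u(s))\,ds$ is regular on compact subintervals of $(0,\infty)$, and $W_t=LW+f(u)$.
\item If $u_0\le\tilde u_0$, then $S_tu_0\le S_t\tilde u_0$. In particular, $\|u(t)\|_\infty$ is nonincreasing.
\item $\|S_tu_0-S_t\tilde u_0\|_1\le\|u_0-\tilde u_0\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Local existence and uniqueness follow by contraction in $L^\infty$. By \eqref{eq:duhamel}, a bound for $f(u)$ in $C^\theta$ gives a bound for $u$ in $C^{\theta'}$ at later times, for any $\theta'<\theta+\alpha-1$. Since $f'$ is locally H\"older continuous, finitely many such steps give $f(u)\in C^{1+\ve}$ and $u\in C^{\alpha+\ve}$. This yields part 1.

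The difference $z$ of two bounded solutions satisfies
\begin{equation}\label{eq:FP}
z(t)=P_tz(0)+\int_0^t\partial_1P_{t-s}(az)(s)\,ds
\end{equation}
with bounded $a$. This linear equation preserves positivity. For smooth $a$ and $z(0)$, apply Lemma \ref{lem:max} to $-e^{-ct}z$; in general, mollify and pass to the limit in the Neumann series. The equation also preserves integrability and the integral of $z$. Parts 2 and 3 follow. Constants are solutions, so part 2 gives global existence.
\end{proof}

Every solution satisfies $u(t)=S_{t-\tau}u(\tau)$ for $t>\tau>0$, so the lemma applies to it at positive times.

\begin{lemma}\label{lem:compact}
Let $u^n$ be solutions with data $u_0^n\rightharpoonup u_0$, uniformly bounded on $[\tau,\infty)\times\RR^d$ for each $\tau>0$. Suppose that $\|u^n(t)\|_\gamma\le Kt^{-\sigma/\alpha}$ for $t\le1$, where $\sigma<\sigma_*$ and $\gamma\ge1+q$. Then a subsequence converges locally uniformly to a solution with datum $u_0$.
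\end{lemma}
\begin{proof}
Lemma \ref{lem:bounded} gives compactness, and the limit satisfies \eqref{eq:flux} because $\sigma(1+q)<\alpha$. For fixed $t$, the part of the integral in \eqref{eq:duhamel} over $(0,\delta)$ is $O(\delta^{1-\sigma/\sigma_*})$, uniformly in $n$. In the remaining part we use bounded convergence.
\end{proof}

\section{Large initial data}
\subsection{An a priori estimate}
\begin{prop}\label{prop:apriori}
Let $u_0=v_0+\partial_1W_0$, where $v_0$, $W_0$ and $\partial_1W_0$ are bounded. Then, with $C$ depending only on $q$,
\[
\|S_Tu_0\|_\infty^{1+q}\le\frac CT\Big(\|W_0\|_\infty+\int_0^T\|P_tv_0\|_\infty^{1+q}\,dt\Big),\qquad T>0 .
\]
\end{prop}
\begin{proof}
Denote the quantity in parentheses by $N$; we may assume $N>0$. Put
\[
u=S_tu_0,\qquad v=P_tv_0,\qquad W=P_tW_0+\int_0^tP_{t-s}f(u(s))\,ds .
\]
Then $u=v+\partial_1W$ and
\[
W_t=LW+f(v+\partial_1W)=LW+a\,\partial_1W+f(v)
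\]
with bounded $a$. By \eqref{eq:max}, $|W|\le N$ on $[0,T]$. As $\|v(t)\|_\infty$ is nonincreasing, $|v|\le(2N/T)^{1/(1+q)}$ on $[T/2,T]$.

For $T/2<t\le T$ let
\[
Q=u-k(t)(2N-W),\qquad k(t)=\frac cN\Big(\frac N{t-T/2}\Big)^{1/(1+q)},\qquad c=\frac{6(1+q)}q .
\]
We have $u_t=Lu+f'(u)\partial_1u$ and $\partial_1u=\partial_1Q-k(u-v)$. Therefore
\[
Q_t-LQ-f'(u)\partial_1Q=-k|u|^q\big(qu-(1+q)v\big)-k'(2N-W).
\]
Where $Q>0$ we have $u>kN\ge c|v|$, and so $qu-(1+q)v\ge qu/2$. At such points the right-hand side is at most
\[
-\frac q2k(kN)^{1+q}+\frac{3Nk}{(1+q)(t-T/2)}=\frac{kN}{t-T/2}\Big(\frac3{1+q}-\frac q2c^{1+q}\Big)<0 .
\]
Since $Q<0$ for $t$ close to $T/2$, Lemma \ref{lem:max} gives $u(T)\le3Nk(T)=3c(2N/T)^{1/(1+q)}$. As $f$ is odd, the same bound holds for $-u$.
\end{proof}

\begin{cor}\label{cor:level}
For $u_0\in L^\infty$ and $t>0$,
\[
\|S_tu_0\|_\infty^{1+q}\lesssim1+t^{-1-(d-1)/\alpha}\,\|(|u_0|-1)_+\|_1 .
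\]
\end{cor}
\begin{proof}
Let $z_0=(|u_0|-1)_+$, which we may assume integrable, and $z(t)=S_t(1+z_0)-1$. Then $z\ge0$ and $|S_tu_0|\le1+z(t)$. Integrating \eqref{eq:FP} in $x_1$ removes the drift term. Hence $\int z\,dx_1$ solves the fractional heat equation in $\RR^{d-1}$, and is constant if $d=1$. It follows that $W_0=\int_{-\infty}^{x_1}z(t/2)$ satisfies $\|W_0\|_\infty\lesssim t^{-(d-1)/\alpha}\|z_0\|_1$. Apply Proposition \ref{prop:apriori} with $v_0=1$ and $T=t/2$.
\end{proof}

\subsection{A uniqueness criterion}
\begin{lemma}\label{lem:crit}
Let $u,\tilde u\in X^\beta$ have the same datum. Suppose that, for some $\beta'\in(0,\beta)$ and $\theta>0$, the sets
\[
E_t=\{x:|u(t,x)|+|\tilde u(t,x)|>t^{-\beta'/\alpha}\}
\]
have measure $O(t^{(\beta+\theta)/\alpha})$ as $t\to0$. Then $u=\tilde u$.
\end{lemma}
\begin{proof}
Let $z=u-\tilde u$. Split $f(u)-f(\tilde u)=F^\sharp+F^\flat$, where $F^\sharp(t)$ is the part supported in $E_t$. Since $\beta(1+q)=\beta+\alpha-1$, for small $t$ we have
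\[
\|F^\sharp(t)\|_1\le Ct^{-1+(1+\theta)/\alpha},\qquad |F^\flat|\le Ct^{-q\beta'/\alpha}|z| .
\]
For $\lambda\ge1$ let $\omega=(1+|x|/\lambda)^{-d-\alpha}=\lambda^d\varrho_{\lambda^\alpha}$. By \eqref{eq:kernel}, $\varrho_t*\omega\lesssim\omega$ for $t\le1$. The function $e(t)=\int\omega|F^\flat(t)|\,dx$ is integrable on $(0,1)$ by \eqref{eq:flux}. From \eqref{eq:duhamel} we get, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:crit}
\int\omega|z(t)|\,dx\le Ct^{\theta/\alpha}+C\int_0^t(t-s)^{-1/\alpha}e(s)\,ds .
\end{equation}
Multiply this by $t^{-q\beta'/\alpha}$, integrate over $(0,T)$, and use $t^{-q\beta'/\alpha}\le(t-s)^{-q\beta'/\alpha}$ in the last term. We find that $I=\int_0^Te(t)\,dt$ satisfies
\[
I\le CT^{(1+\theta)/\alpha}+CT^{q(\beta-\beta')/\alpha}I .
\]
Thus $I\le CT^{(1+\theta)/\alpha}$ for small $T$. Integrating \eqref{eq:crit} itself and letting $\lambda\to\infty$, we obtain $\int_0^T\|z(t)\|_1dt\le CT^{1+\theta/\alpha}$. So $\liminf_{t\to0}\|z(t)\|_1=0$, and the $L^1$ contraction gives $z=0$.
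\end{proof}

\subsection{Proofs of Theorems \ref{thm:holder} and \ref{thm:critical}}
\begin{proof}[Proof of Theorem \ref{thm:holder}]
By Proposition \ref{prop:apriori} with $W_0=0$, the solutions $S_tP_{1/n}u_0$ satisfy \eqref{eq:main}. For $t\le1$ the right-hand side of \eqref{eq:main} is at most a constant times $\|u_0\|_{\mathcal C^{-\sigma}}^{1+q}t^{-\sigma(1+q)/\alpha}$. Lemma \ref{lem:compact} gives a solution in $X^\sigma$ that satisfies \eqref{eq:main}.

Let $u,\tilde u$ be solutions with $|u|+|\tilde u|\le Kt^{-\sigma/\alpha}$ for $t\le1$. Put
\[
Z(t)=\int_0^tP_{t-s}\big(f(u)-f(\tilde u)\big)ds .
\]
Then $\|Z(t)\|_\infty\to0$ as $t\to0$, and $u-\tilde u=\partial_1Z+P_t(u_0-\tilde u_0)$. Hence
\[
Z_t=LZ+a\,\partial_1Z+aP_t(u_0-\tilde u_0),\qquad |a|\lesssim K^qt^{-q\sigma/\alpha}.
\]
By \eqref{eq:max},
\[
\|Z(t)\|_\infty\lesssim K^qt^{1-\sigma/\sigma_*}\|u_0-\tilde u_0\|_{\mathcal C^{-\sigma}},\qquad t\le1 .
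\]
This proves uniqueness. Applying \eqref{eq:smooth} on $[t/2,t]$ gives the Lipschitz bound for $t\le1$, and \eqref{eq:FP} extends it to later times. The last assertion follows from \eqref{eq:main}, Lemma \ref{lem:compact} and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
If $\gamma=\infty$, then $\sigma=\beta$ and the result follows from Theorem \ref{thm:holder}. Let $\gamma<\infty$.

\emph{Uniqueness.} By \eqref{eq:kato} and Chebyshev's inequality, the sets in Lemma \ref{lem:crit} have measure $O(t^{(\beta'-\sigma)\gamma/\alpha})$. As $\beta'\to\beta$, we have $(\beta'-\sigma)\gamma\to d>\beta$. So the lemma applies.

\emph{The a priori bound.} Let $u_0\in L^\gamma\cap L^\infty$ and $\|u_0\|_{\Bes}\le K$. The constants $C$ below may depend on $K$, but on no other feature of $u_0$. Since $\beta(\gamma-1)-\sigma\gamma=d-\beta>0$, we can choose $\beta'<\beta$ with $\beta'(\gamma-1)>\sigma\gamma$. Next choose $r\in(\gamma,(1+q)\gamma)$ with $\beta-d/r<\sigma_*$, and put $\sigma'=\beta'(1-\gamma/r)+\sigma\gamma/r$. Then
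\[
0<\sigma'<\beta-d/r<\sigma_* .
\]
Write $P_tu_0=v^\sharp(t)+v^\flat(t)$, where $v^\sharp(t)$ is the part supported in $\{|P_tu_0|>t^{-\beta'/\alpha}\}$. We have
\[
\|v^\sharp(t)\|_1\le K^\gamma t^{(\beta'(\gamma-1)-\sigma\gamma)/\alpha},\qquad
\|v^\flat(t)\|_r\le K^{\gamma/r}t^{-\sigma'/\alpha}.
\]
The identity $u_0=P_2u_0-2\int_0^1LP_t(P_tu_0)\,dt$ suggests setting
\[
u_0^\sharp=-2\int_0^1LP_tv^\sharp(t)\,dt,\qquad u_0^\flat=u_0-u_0^\sharp .
\]
Both functions lie in $L^r\cap L^\infty$, because $v^\sharp(t)=0$ for small $t$. By \eqref{eq:LpLq}, $\|u_0^\sharp\|_1\le C$ and, for $s\le1$,
\[
\|P_su_0^\flat\|_r\le C+C\int_0^1\frac{t^{-\sigma'/\alpha}}{t+s}\,dt\le Cs^{-\sigma'/\alpha}.
\]

Let $y(t)=\sup_{s\le t}s^{\sigma'/\alpha}\|S_su_0^\flat\|_r$. This function is continuous and $y(0+)=0$. We have $\sigma'(1+q)<\alpha$ and $1+dq/r<\alpha$. Hence \eqref{eq:duhamel} and \eqref{eq:LpLq}, applied from $L^{r/(1+q)}$ to $L^r$, give
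\[
y(t)\le C+Ct^{q(\beta-d/r-\sigma')/\alpha}y(t)^{1+q},\qquad t\le1 .
\]
So $y(2T)\le C$ for some $T=T(K)>0$. By the $L^1$ contraction, $\|S_tu_0-S_tu_0^\flat\|_1\le C$ for all $t$. It follows that $\|(|S_Tu_0|-1)_+\|_1\le C$, and Corollary \ref{cor:level} gives $\|S_{2T}u_0\|_\infty\le C$. The function $S_{2T}u_0$ is also controlled in $L^r+L^1$, and hence in $L^r$.

The same applies to all the data $\lambda^\beta u_0(\lambda\,\cdot)$, which have the same norm. Therefore
\[
\|S_tu_0\|_\infty\le Ct^{-\beta/\alpha},\qquad\|S_tu_0\|_r\le Ct^{-(\beta-d/r)/\alpha},\qquad t>0 .
\]
One more use of \eqref{eq:duhamel} gives
\[
\|S_tu_0\|_\gamma\le Kt^{-\frac\sigma\alpha}+C\int_0^t(t-s)^{-\frac1\alpha-\frac d\alpha(\frac{1+q}r-\frac1\gamma)}s^{-\frac{1+q}\alpha(\beta-\frac dr)}ds\le Ct^{-\frac\sigma\alpha}.
\]
The integral converges because $1+dq/\gamma<\alpha$ and $\beta-d/r<\sigma_*$.

\emph{Existence and stability.} For general $u_0$, apply this bound to $P_{1/n}u_0\in L^\gamma\cap L^\infty$ and use Lemma \ref{lem:compact}. Stability follows from the same lemma and uniqueness.
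\end{proof}

\subsection{Optimality of $\sigma_*$}
We use oscillating data, as in the ill-posedness argument of \cite{BP}.

\begin{prop}\label{prop:sharp}
Let $d\ge2$. There are Schwartz functions $u_0^n$ that tend to zero in distributions and satisfy $\|u_0^n\|_{\Bes}\lesssim n^{\sigma_*-\sigma}$ for all $\sigma>0$ and $\gamma\in[1,\infty]$, such that $S_tu_0^n$ does not tend to zero in distributions when $t>0$ is small.
\end{prop}
\begin{proof}
Let $\langle\cdot\rangle$ denote the mean of a periodic function. Choose a real trigonometric polynomial $g(x_2)=\sum_kc_ke^{ikx_2}$ with $\langle g\rangle=0$ and $\langle f(g)\rangle\ne0$. The function $s\mapsto\int_s^\infty\langle f(P_tg)\rangle dt$ is not constant. Replacing $g$ by a suitable $P_sg$, we may assume that $c:=\int_0^\infty\langle f(P_tg)\rangle dt\ne0$. Fix a real $\chi\ne0$ with $\hat\chi\in C_c^\infty$, and let $u_0^n=n^{\sigma_*}\chi(x)g(nx_2)$ for large $n$.

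For $v=P_tu_0^n$ we have
\[
v(n^{-\alpha}s,x)=n^{\sigma_*}\sum_kc_ke^{iknx_2}\chi_k(s,x),\qquad \hat\chi_k(s,\xi)=e^{-s|ke_2+\xi/n|^\alpha}\hat\chi(\xi).
\]
Each Schwartz seminorm of $\chi_k(s)$ is $O(e^{-s/2})$, and $\chi_k(s)\to e^{-|k|^\alpha s}\chi$ uniformly as $n\to\infty$. This gives the Besov bounds.

Let $V=\int_0^tP_{t-s}f(v)\,ds$. As $\sigma_*(1+q)=\alpha$, we have $\|\partial_1V(t)\|_\infty\le\int_0^\infty\|\partial_1f(v)\|_\infty ds\le C$. The Riemann--Lebesgue lemma and dominated convergence give $V(t,x)\to cP_t[f(\chi)](x)$.

Write $S_tu_0^n=v+\partial_1W$ with $W=\int_0^tP_{t-s}f(S_su_0^n)\,ds$. Then $Z=W-V$ solves $Z_t=LZ+a\,\partial_1Z+R$, where
\[
|R|=|f(v+\partial_1V)-f(v)|\le C(1+|v|^q).
\]
By \eqref{eq:max}, $\|Z(t)\|_\infty\le Ct+Cn^{-\sigma_*}$. Take points $y,y'$ on a line parallel to $b$ with $\chi(y)\ne\chi(y')$. For small fixed $t$, the difference $W(t,y)-W(t,y')$ stays away from zero as $n\to\infty$, whereas $v(t)\to0$ uniformly. So $S_tu_0^n$ does not tend to zero locally uniformly. By Proposition \ref{prop:apriori} and Lemma \ref{lem:bounded}, this sequence is bounded and equicontinuous. Hence it does not tend to zero in distributions either.
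\end{proof}

\section{Non-uniqueness}
In Sections 4.1--4.3 we assume $1\le\beta<d+1$. Then
\[
q\le1,\qquad \nu:=\frac{1+q(d+1)}\alpha>1 .
\]
For a bounded Lipschitz function $\phi$ put
\[
w_\phi(t)=S_t\partial_1\phi,\qquad W_\phi(t)=P_t\phi+\int_0^tP_{t-s}f(w_\phi(s))\,ds .
\]
Thus $w_\phi=\partial_1W_\phi$, and $W=W_\phi$ solves
\begin{equation}\label{eq:HJ}
W_t=LW+f(\partial_1W).
\end{equation}
This equation is invariant under $W\mapsto\ell^{1-\beta}W(t/\ell^\alpha,x/\ell)$. We shall see that an asymmetric bump gains mass under \eqref{eq:HJ}. A given profile can therefore be produced, in an arbitrarily short time, from tiny bumps of smaller total mass. Repeating this brings the initial mass down to zero.

\subsection{A bump that gains mass}
\begin{lemma}\label{lem:bump}
There is a smooth $g\ge0$ such that $\int g=1$, $g+|\nabla g|\lesssim\varrho_1$ and
\[
\kappa:=\int_0^\infty\int_{\RR^d}f(\partial_1P_tg)\,dx\,dt>0 .
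\]
\end{lemma}
\begin{proof}
Take $0\le g_0\in C_c^\infty$ with $\int g_0=1$ and $\int f(\partial_1g_0)\ne0$. A product function will do, if its factor in $x_1$ rises much more steeply than it falls. The function $j(t)=\int f(\partial_1P_tg_0)\,dx$ is continuous, $j(0)\ne0$, and $|j(t)|\lesssim(1+t)^{-\nu}$ by \eqref{eq:LpLq}. So $\int_s^\infty j\ne0$ for some $s\in[0,1]$. Let $g=P_sg_0$, reflected in $x_1$ if this integral is negative.
\end{proof}

For $\Lambda\ge1$ let $\TT=\RR^d/\Lambda\ZZ^d$ and $g_\Lambda=\sum_{k\in\ZZ^d}g(\cdot-\Lambda k)$. For $\mu\in\RR$ let $\Theta^\mu=W_{\mu g_\Lambda}$, which is periodic.

\begin{lemma}\label{lem:cell}
There are $\ve_0>0$ and $\Lambda_0\ge1$ such that the following holds for $|\mu|\le\ve_0$ and $\Lambda\ge\Lambda_0$, with constants independent of $\Lambda$. The limit $H(\mu)=\lim_{t\to\infty}\int_\TT\Theta^\mu(t)\,dx$ exists, and
\[
\|\nabla\Theta^\mu(t)\|_\infty\lesssim|\mu|(1+t)^{-(d+1)/\alpha},\qquad
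\Big|\int_\TT\Theta^\mu(t)\,dx-H(\mu)\Big|\lesssim(1+t)^{1-\nu}.
\]
The function $H$ is odd and Lipschitz, and
\begin{equation}\label{eq:gain}
\mu+\tfrac\kappa2\mu^{1+q}\le H(\mu)\le2\mu,\qquad 0\le\mu\le\ve_0 .
\end{equation}
\end{lemma}
\begin{proof}
On $L^1(\TT)$ and on $L^\infty(\TT)$, the operator $\nabla P_t$ has norm $\lesssim t^{-1/\alpha}$. From $L^1(\TT)$ to $L^\infty(\TT)$ its norm is at most
\[
\Lambda^{-d}\sum_{\xi\in(2\pi/\Lambda)\ZZ^d}|\xi|e^{-t|\xi|^\alpha}\lesssim t^{-(d+1)/\alpha}.
\]
This holds for all $t$ and $\Lambda$, since the term $\xi=0$ vanishes. Put
\[
[w]=\sup_{t>0}\Big((1+t)^{1/\alpha}\|w(t)\|_{L^1(\TT)}+(1+t)^{(d+1)/\alpha}\|w(t)\|_\infty\Big).
\]
Then $[\nabla P_tg_\Lambda]\lesssim1$. For $F=f(w)-f(\tilde w)$ and $D=([w]+[\tilde w])^q[w-\tilde w]$ we have
\begin{equation}\label{eq:F}
\|F(t)\|_{L^1(\TT)}\lesssim D(1+t)^{-\nu},\qquad\|F(t)\|_\infty\lesssim D(1+t)^{-\nu-d/\alpha}.
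\end{equation}
Splitting the integral at $t/2$ and using $\nu>1$, we get $[\int_0^t\nabla P_{t-s}F\,ds]\lesssim D$. The contraction principle now shows that, for small $\mu$ and $\tilde\mu$,
\[
[\nabla\Theta^\mu]\lesssim|\mu|,\qquad[\nabla\Theta^\mu-\nabla\Theta^{\tilde\mu}]\lesssim|\mu-\tilde\mu|,\qquad[\nabla\Theta^\mu-\mu\nabla P_tg_\Lambda]\lesssim|\mu|^{1+q}.
\]
We have $\int_\TT\Theta^\mu(t)=\mu+\int_0^t\int_\TT f(\partial_1\Theta^\mu)$. So \eqref{eq:F} gives all the assertions except \eqref{eq:gain}, together with
\[
H(\mu)=\mu+\kappa_\Lambda f(\mu)+O(|\mu|^{1+2q}),\qquad\kappa_\Lambda=\int_0^\infty\int_\TT f(\partial_1P_tg_\Lambda)\,dx\,dt .
\]
For fixed $t$, the functions $\partial_1P_tg_\Lambda$ and $\partial_1P_tg$ differ by $O(\Lambda^{-d-\alpha})$ on $[-\Lambda/2,\Lambda/2]^d$. By \eqref{eq:F} and dominated convergence, $\kappa_\Lambda\to\kappa$ as $\Lambda\to\infty$. This proves \eqref{eq:gain}.
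\end{proof}

\subsection{Solutions with zero datum}
Let $\mathcal L$ be the set of Lipschitz functions that vanish outside $B(0,1)$. Given $0<h\le\Lambda_0^{-d}$ and $0<\ell\le1$, put
\[
\Lambda=(\ell^{1-\beta}/h)^{1/d}\ge\Lambda_0,\qquad m=\ell^{d+1-\beta},\qquad G(x)=\ell^{1-\beta}g_\Lambda(x/\ell).
\]
The function $G\ge0$ has period $r=\ell\Lambda$ in each variable, integral $m=hr^d$ over a period cell, and mean $h$. Both $m$ and $r$ tend to zero with $\ell$. Hence, for $\mu\in\mathcal L$,
\begin{equation}\label{eq:mean}
\int|\mu|G\,dx\to h\|\mu\|_1\qquad\text{as }\ell\to0 .
\end{equation}
For $\phi,\mu\in\mathcal L$ with $|\mu|\le\ve_0$, and with $H$ corresponding to the above $\Lambda$, define
\begin{equation}\label{eq:psi}
\psi=\phi-hH(\mu)+\mu G\in\mathcal L .
\end{equation}
We show that this change of the datum is almost invisible after a short time.

\begin{prop}\label{prop:step}
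There are $\ve_1\in(0,\ve_0]$ and $C_0$, depending only on $d,\alpha,\beta$, with the following property. Let $h,\phi,\mu$ be as above, with $|\mu|\le\ve$ and $0<\ve\le\ve_1$, and let $\delta>0$. There is $s\in(0,\delta)$ such that, for all sufficiently small $\ell$,
\begin{enumerate}
\item $\|w_\psi(t)\|_\infty\le C_0\ve t^{-\beta/\alpha}$ for $0<t\le s$;
\item $|w_\psi(t,x)-w_\phi(t,x)|\le\delta$ whenever $t\ge s$ or $|x|\ge2$;
\item $\int_0^1\|f(w_\psi)-f(w_\phi)\|_1\,dt\le C_0\ve^qh\|\mu\|_1+\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Constants $C_*$ may depend on $h,\phi,\mu$, but not on $\ell$. Let $\Gamma(t)=m(\ell+t^{1/\alpha})^{-d-1}$. Then $\Gamma(t)\le t^{-\beta/\alpha}$, and $\Gamma(t)\to0$ as $\ell\to0$ for each $t>0$. The integral $\int_0^\infty\Gamma^qt^{-1/\alpha}dt$ is finite because $\nu>1$, and it does not depend on $\ell$.

\emph{Step 1. Frozen solutions.} For $y\in\RR^d$ the function
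\[
V^y(t,x)=\phi(y)-hH(\mu(y))+\ell^{1-\beta}\Theta^{\mu(y)}(t/\ell^\alpha,x/\ell)
\]
solves \eqref{eq:HJ}. By Lemma \ref{lem:cell}, there is $C_1=C_1(d,\alpha,\beta)$ such that
\[
|\nabla V^y(t,x)|\le C_1\ve\Gamma(t),\qquad|\psi(x)-V^y(0,x)|\le C_*|x-y|(1+G(x)).
\]
The oscillation of $V^y(t)$ is $O(r\Gamma(t))$, and its mean differs from $\phi(y)$ by $O((t/\ell^\alpha)^{1-\nu})$. Thus, for each $t>0$,
\begin{equation}\label{eq:frozen}
\sup_y|V^y(t,y)-\phi(y)|\to0\qquad\text{as }\ell\to0 .
\end{equation}

We have $G\lesssim m\ell^{-d}$, and each period cell carries the mass $m$. So the mean of $G$ over any ball of radius $t^{1/\alpha}$ is $\lesssim h+m(\ell+t^{1/\alpha})^{-d}$. As $\alpha>1$, the function $|x|\varrho_1(x)$ has an integrable, radially decreasing majorant. It follows that
\begin{equation}\label{eq:conv}
\big(\varrho_t*|\psi-V^y(0)|\big)(y)\le C_*t^{1/\alpha}\big(1+(\ell+t^{1/\alpha})\Gamma(t)\big).
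\end{equation}

\emph{Step 2. A bound for $w_\psi$.} We claim that there are $K\ge\|\partial_1\phi\|_\infty$ and $\tau\in(0,1)$, independent of $\ell$, such that for small $\ell$
\begin{equation}\label{eq:boot}
\|w_\psi(t)\|_\infty\le2C_1\ve\Gamma(t)+K,\qquad0\le t\le\tau .
\end{equation}
Assume that this holds on $[0,t_1]\subset[0,\tau]$ with the right-hand side doubled. On this interval, $W_\psi-V^y$ satisfies the equation of Lemma \ref{lem:point} with $A(t)=C(\ve\Gamma(t)+K)^q$, where $C=C(d,\alpha,\beta)$. Moreover,
\begin{equation}\label{eq:A}
\int_0^{t}A(t')\,t'^{-1/\alpha}dt'\lesssim\ve^q+K^qt^{1-1/\alpha}.
\end{equation}
The left-hand side is at most $\eta$ for $t\le\tau$, if $\ve_1$ is small and $\tau$ is small in terms of $K$. Lemma \ref{lem:point} and \eqref{eq:conv} then give, for all $y$ and $0<t\le t_1$,
\begin{equation}\label{eq:close}
t^{-1/\alpha}|(W_\psi-V^y)(t,y)|+|(w_\psi-\partial_1V^y)(t,y)|\le C_*\big(1+(\ell+t^{1/\alpha})\Gamma(t)\big),
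\end{equation}
where $C_*$ does not depend on $K$. Increasing $C_*$, we also get from \eqref{eq:psi} that
\[
\|\partial_1\psi\|_\infty\le C_1\ve\Gamma(0)+C_*(1+\ell\Gamma(0)).
\]
Now fix $K=C_*+\|\partial_1\phi\|_\infty$, and take $\tau$ and $\ell$ so small that $C_*(\ell+\tau^{1/\alpha})\le C_1\ve$. Then \eqref{eq:boot} holds at $t=0$, and the doubled bound on $[0,t_1]$ implies \eqref{eq:boot} on $[0,t_1]$. Since $\|w_\psi(t)\|_\infty$ is nonincreasing and $\Gamma$ is continuous, \eqref{eq:boot} and \eqref{eq:close} hold up to $\tau$.

\emph{Step 3. Convergence at positive times.} We have $\|W_\phi(t)-\phi\|_\infty\le C_*t^{1/\alpha}$ for $t\le1$. With \eqref{eq:frozen} and \eqref{eq:close}, this gives
\[
\limsup_{\ell\to0}\|W_\psi(t)-W_\phi(t)\|_\infty\le C_*t^{1/\alpha},\qquad0<t\le\tau .
\]
By \eqref{eq:max}, the norm on the left is nonincreasing in $t$. Hence $W_\psi-W_\phi\to0$ uniformly on $[t_0,\infty)\times\RR^d$ for every $t_0>0$. On this set $|w_\psi|\le K+1$ for small $\ell$. Applying \eqref{eq:smooth} on intervals of length $t_0$, we conclude that $w_\psi\to w_\phi$ uniformly on $[2t_0,\infty)\times\RR^d$.

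\emph{Step 4. Conclusion.} Lemma \ref{lem:point} also applies to $W_\psi-W_\phi$, with the same $A$. It gives
\begin{equation}\label{eq:tail}
|w_\psi(t)-w_\phi(t)|\lesssim t^{-1/\alpha}\varrho_t*|\psi-\phi|,\qquad0<t\le\tau .
\end{equation}
By \eqref{eq:gain} and \eqref{eq:mean}, $\|\psi-\phi\|_1\le4h\|\mu\|_1$ for small $\ell$. So for $|x|\ge2$ the left-hand side of \eqref{eq:tail} is at most $C_*t^{1-1/\alpha}$. Choose $s<\min\{\delta,\tau\}$ with $C_*s^{1-1/\alpha}\le\delta$ and $Ks^{\beta/\alpha}\le\ve$. Then assertion 1 follows from \eqref{eq:boot}, and assertion 2 follows from this choice and Step 3.

Note that $K^qs^{1-1/\alpha}\le\ve^q$. By \eqref{eq:tail} and \eqref{eq:A},
\[
\int_0^s\|f(w_\psi)-f(w_\phi)\|_1dt\lesssim h\|\mu\|_1\int_0^sA(t)t^{-1/\alpha}dt\lesssim\ve^qh\|\mu\|_1 .
\]
At $t=s$, the right-hand side of \eqref{eq:tail} is bounded by a multiple of $\varrho_1$ independent of $\ell$. Step 3 and dominated convergence give $\|w_\psi(s)-w_\phi(s)\|_1\to0$. By the $L^1$ contraction, the integral over $(s,1)$ in assertion 3 tends to zero.
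\end{proof}

\begin{prop}\label{prop:zero}
Let $\phi_0\in\mathcal L$ and $\delta>0$. There is a solution $u$ with zero datum such that $f(u)\in L^1((0,1)\times\RR^d)$, $t^{\beta/\alpha}\|u(t)\|_\infty\to0$ as $t\to0$, and
\[
|u(t,x)-w_{\phi_0}(t,x)|\le\delta\qquad\text{whenever }t\ge\delta\text{ or }|x|\ge2 .
\]
\end{prop}
\begin{proof}
We first describe one \emph{round}. Let $0\ne\phi\in\mathcal L$ and $0<\ve\le\ve_1$. Choose $h\le\Lambda_0^{-d}$ with $h\ve|B(0,1)|\le\|\phi\|_1/4$, and an integer $n$ with $2hn\ve\ge\|\phi\|_\infty$. Put
\[
\mu_i=\operatorname{sgn}(\phi)\min\Big\{\ve,\Big(\frac{|\phi|}{2h}-(i-1)\ve\Big)_+\Big\}\in\mathcal L,\qquad i=1,\ldots,n .
\]
Then $2h\sum_i|\mu_i|=|\phi|$. At each point at most one $|\mu_i|$ lies strictly between $0$ and $\ve$. Therefore
\[
h\sum_i\int|\mu_i|^{1+q}dx\ge\ve^q\int_{B(0,1)}\Big(\frac{|\phi|}2-h\ve\Big)dx\ge\frac{\ve^q}4\|\phi\|_1 .
\]
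Apply Proposition \ref{prop:step} $n$ times, with $\mu_1,\ldots,\mu_n$, each time to the result of the previous step. We obtain
\[
\phi^+=\phi-h\sum_iH_i(\mu_i)+\sum_i\mu_iG_i ,
\]
where $H_i$ and $G_i$ correspond to the value of $\ell$ used in step $i$. By \eqref{eq:gain}, the functions $H_i(\mu_i)$ have the sign of $\phi$, and $h\sum_i|H_i(\mu_i)|\le|\phi|$. So
\[
\Big|\phi-h\sum_iH_i(\mu_i)\Big|\le|\phi|-h\sum_i|\mu_i|-\frac\kappa2h\sum_i|\mu_i|^{1+q}.
\]
If each $\ell$ is small enough, then by \eqref{eq:mean}
\begin{equation}\label{eq:round}
\|\phi^+\|_1\le\Big(1-\frac\kappa{10}\ve^q\Big)\|\phi\|_1 .
\end{equation}
The terms $C_0\ve^qh\|\mu_i\|_1$ in assertion 3 add up to $C_0\ve^q\|\phi\|_1/2$.

Choose amplitudes $\ve^{(k)}\in(0,\ve_1]$ tending to zero, with $\sum_k(\ve^{(k)})^q=\infty$. Let $\phi_{k+1}=\phi_k^+$ be the result of a round with amplitude $\ve^{(k)}$. (If some $\phi_k$ vanishes, we stop and take $u=0$.) By \eqref{eq:round},
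\[
\|\phi_k\|_1\to0,\qquad\sum_k(\ve^{(k)})^q\|\phi_k\|_1\le\frac{10}\kappa\|\phi_0\|_1 .
\]

Number the steps of all rounds by $j=1,2,\ldots$. Let $w_j$ be the solution and $s_j$ the time produced in step $j$, and let $w_0=w_{\phi_0}$ and $s_0=1$. In step $j$ we use the tolerance $\min\{2^{-j}\delta,s_{j-1}\}$, so that $s_j\downarrow0$. By assertion 2, the functions $w_j$ converge uniformly on each set $[t_0,\infty)\times\RR^d$, $t_0>0$. Their limit $u$ is within $\delta$ of $w_0$ when $t\ge\delta$ or $|x|\ge2$.

By assertion 3, $f(w_j)\to f(u)$ in $L^1((0,1)\times\RR^d)$. Also $\|\partial_1P_t\phi_k\|_\infty\lesssim t^{-(d+1)/\alpha}\|\phi_k\|_1\to0$. Passing to the limit along the ends of the rounds, we get \eqref{eq:duhamel} with $u_0=0$. Finally, if step $j$ belongs to round $k$ and $s_{j+1}\le t\le s_j$, then assertions 1 and 2 give
\[
\|u(t)\|_\infty\le C_0\ve^{(k)}t^{-\beta/\alpha}+\delta .
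\]
Hence $t^{\beta/\alpha}\|u(t)\|_\infty\to0$.
\end{proof}

\subsection{Superposition}
\begin{lemma}\label{lem:glue}
Let $\bar u,\tilde u\in X^\beta$ have data $u_0$ and $0$, and let $\min\{|\bar u|,|\tilde u|\}$ be bounded on $(0,1]\times\RR^d$. Then there is $u\in X^\beta$ with datum $u_0$ such that $u-\bar u-\tilde u$ is bounded on $(0,1]\times\RR^d$.
\end{lemma}
\begin{proof}
Let $V=\bar u+\tilde u$ and $R=f(V)-f(\bar u)-f(\tilde u)$. Since $q\le1$,
\[
|f(y+z)-f(y)-f(z)|=\Big|\int_0^z\big(f'(y+s)-f'(s)\big)ds\Big|\le(1+q)|y|^q|z| .
\]
Taking for $z$ the smaller of $\bar u$ and $\tilde u$ in modulus, we get $|R|\le Ct^{1/\alpha-1}$ for $t\le1$.

For $t\ge1/n$ let $u_n(t)=S_{t-1/n}V(1/n)$. Then $u_n-V=\partial_1Z_n$, where
\[
Z_n(t)=\int_{1/n}^tP_{t-s}\big(f(u_n)-f(V)+R\big)ds .
\]
So $\partial_tZ_n=LZ_n+a\,\partial_1Z_n+R$ with $|a|\lesssim(|u_n|+|V|)^q$. By \eqref{eq:max}, $\|Z_n(t)\|_\infty\le Ct^{1/\alpha}$ for $t\le1$, with $C$ independent of $n$.

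For $2/n\le t\le1$, apply Proposition \ref{prop:apriori} with $v_0=V(t/2)$, $W_0=Z_n(t/2)$ and $T=t/2$. This gives $\|u_n(t)\|_\infty\le Ct^{-\beta/\alpha}$. For $1/n\le t\le2/n$ the same bound follows from Lemma \ref{lem:bounded}. Thus $|a|\le Ct^{1/\alpha-1}$, and \eqref{eq:smooth} on $[t/2,t]$ yields
\[
|u_n-V|\le C,\qquad|f(u_n)-f(V)|\le Ct^{1/\alpha-1},\qquad2/n\le t\le1 .
\]
A subsequence of $u_n$ converges locally uniformly to a function $u$, and $u-V$ is bounded. In the identity
\[
u_n(t)-V(t)=\partial_1P_{t-2/n}Z_n(2/n)+\int_{2/n}^t\partial_1P_{t-s}\big(f(u_n)-f(\bar u)-f(\tilde u)\big)ds
\]
the first term tends to zero, and dominated convergence applies to the second. Adding the Duhamel formulas of $\bar u$ and $\tilde u$, we obtain \eqref{eq:duhamel} for $u$. Condition \eqref{eq:flux} holds because $u-V$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
\emph{Part 1.} For $\beta<1$ we have $\beta<\sigma_*$, and the uniqueness argument in the proof of Theorem \ref{thm:holder} applies. For two solutions in $X^\sigma$ with $\sigma<\beta$, take $\beta'\in(\sigma,\beta)$ in Lemma \ref{lem:crit}. The sets $E_t$ are then empty for small $t$.

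Now let $\beta>d+1$ and $u\in X^\beta$. It suffices to show that $u\in X^\sigma$ for some $\sigma<\beta$. Let $t\le1$, $0<\zeta\le1/4$ and $t-2\zeta t\le s\le t-\zeta t$. The Duhamel formula started at time $s$ gives
\[
|u(t,x)|\le P_{t-s}|u(s)|(x)+C\zeta^{1-1/\alpha}t^{-\beta/\alpha}.
\]
By Jensen's inequality and \eqref{eq:kernel},
\[
\big(P_{t-s}|u(s)|(x)\big)^{1+q}\lesssim(\zeta t)^{-d/\alpha}\int\varrho_1(x-y)|u(s,y)|^{1+q}dy .
\]
Averaging over $s$ and using \eqref{eq:flux}, we get
\[
\|u(t)\|_\infty\le C(\zeta t)^{-\beta_1/\alpha}+C\zeta^{1-1/\alpha}t^{-\beta/\alpha},\qquad\beta_1=\frac{\alpha+d}{1+q}.
\]
The assumption $\beta>d+1$ means exactly that $\beta_1<\beta$. Taking $\zeta=t^\theta/4$ with a small $\theta>0$ proves the claim.

\emph{Part 2.} By scaling we may assume that $\phi\in\mathcal L$. The assertion is then contained in Proposition \ref{prop:zero}.

\emph{Part 3.} Let $\bar u$ be the given solution. Proposition \ref{prop:zero}, with a smooth $\phi_0\ne0$ and a small $\delta$, gives a nonzero solution $\tilde u\in X^\beta$ with zero datum. After scaling and translation, $\tilde u$ is bounded on $(0,1]\times(\RR^d\setminus B')$, where $B'$ is a closed ball contained in the interior of $B$.

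Let $E\subset B'$ be the compact set of points near which $\tilde u$ is unbounded as $t\to0$. It is not empty, since bounded solutions are unique. For each small $y\in\RR^d$, Lemma \ref{lem:glue} applied to $\bar u$ and $\tilde u(t,\cdot-y)$ gives a solution $u^y\in X^\beta$ with datum $u_0$. The interior points of $B$ near which $u^y$ is unbounded form the set $E+y$. Distinct translates of a nonempty compact set are distinct, so the solutions $u^y$ are all different. \qed

\end{document}
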